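\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathbb{V}}
\newcommand{\sL}{\mathfrak{sl}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[A parity obstruction for conformal blocks]{A parity obstruction to geometric interpretations of conformal blocks over $\Mbar_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Belkale, Gibney and Kazanova that the algebra of conformal blocks of a singular stable curve need not be the section ring of an ample line bundle. The reason is that, by parity, infinitely many of its multiplication maps fail to be surjective. The argument works in every genus, and it disproves their conjecture on curves with rational tails, already on $\Mbar_{0,6}$.
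\end{abstract}

\maketitle

\section{Introduction}

A level $\ell$ and an $n$-tuple $\vec\lambda$ of weights for $\sL_{r+1}$ determine a vector bundle of conformal blocks $\V=\V(\sL_{r+1},\vec\lambda,\ell)$ on $\Mbar_{g,n}$. Put $\V[m]=\V(\sL_{r+1},m\vec\lambda,m\ell)$. The dual fibers of these bundles at a point $x$ form a graded algebra. When the curve $x$ is smooth and $\V\neq0$, the theory of generalized theta functions \cite{BL,Fal,KNR,Pau,LS} provides a projective variety $X$, an ample line bundle $L$, and an isomorphism of graded algebras
\begin{equation}\label{iso}
\bigoplus_{m\ge0}\V[m]|_x^*\ \cong\ \bigoplus_{m\ge0}H^0(X,L^{\otimes m}).
\end{equation}

By a \emph{polarized pair} $(X,L)$ we mean any projective scheme over $\mathbb{C}$ with an ample line bundle. The purpose of this note is to give a simpler proof of the following result of Belkale, Gibney and Kazanova.

\begin{theorem}[{\cite[Theorem 1.1]{BGK}}]\label{main}
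For some nonzero bundle of conformal blocks $\V$ and some $x\in\Mbar_{g,n}$, no polarized pair satisfies \eqref{iso}. This happens for $\V(\sL_2,1)$ on $\Mbar_2$, at every curve with a separating node.
\end{theorem}

Take $\sL_2$, and suppose that $x$ has a separating node. Factorization splits $\V[m]|_x^*$ into summands indexed by the weight $\mu\in\{0,\dots,m\ell\}$ at the node. Let $T_m$ be the \emph{top summand}, the one with $\mu=m\ell$. The obstruction we use is this.

\begin{proposition}\label{obstruction}
If a polarized pair satisfies \eqref{iso} at $x$, then for all sufficiently large $m$,
\[
T_m=0\quad\Longrightarrow\quad T_{2m}=0 .
\]
\end{proposition}

The idea is that ampleness makes every block of degree $2m$ a sum of products of two blocks of degree $m$, while by the Clebsch--Gordan rule the weight at the node is subadditive in products. For $\V(\sL_2,1)$ on $\Mbar_2$, the space $T_m$ is nonzero exactly when $m$ is even, and Theorem \ref{main} follows.

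Since nothing has to be known about $X$, the same argument gives more.

\begin{theorem}\label{general}
Let $\V=\V(\sL_2,\vec\lambda,\ell)$, with the weights written as integers $0\le\lambda_i\le\ell$. Let $x=(C;p_1,\dots,p_n)\in\Mbar_{g,n}$ have a node which separates $C$ into $C_1$ and $C_2$. Assume that
\begin{enumerate}
\item $\ell+\sum_{p_i\in C_1}\lambda_i$ is odd; and
\item each of $C_1$ and $C_2$ either has positive arithmetic genus or contains two marked points of weight $\ell/2$.
\end{enumerate}
Then no polarized pair satisfies \eqref{iso} at $x$.
\end{theorem}

This covers all the bundles used in \cite[Section 4]{BGK}. It also shows that \cite[Conjecture 1.3]{BGK}, which predicts \eqref{iso} in particular for all curves with rational tails, fails in every genus (Example \ref{tails}).

\subsection{History}
The only earlier proof of Theorem \ref{main} known to us is the original one. It has three steps.
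\begin{enumerate}
\item The pair attached to a smooth curve is identified using \cite{NR}, and the classification of polarized varieties of $\Delta$-genus zero \cite{Fuj} then determines the possible pairs on the boundary.
\item From this one derives identities among the classes $c_1(\V[m])$ on $\Mbar_{g,n}$.
\item The identities are contradicted by computing degrees on $\mathrm{F}$-curves with Fakhruddin's formulas \cite{Fak}.
\end{enumerate}
None of these steps is needed here. Our inputs are Serre vanishing and the foundational properties of conformal blocks from \cite{TUY}, on which step (3) also depends.

The individual ideas below have precedents. Lemma \ref{ample} is a textbook fact. The subadditivity of the weight at a node is due to Manon \cite[Section 3]{Man}; we prove the case we need in Lemma \ref{miss}. Manon's filtration appears in \cite[Section 7]{BGK} as a tool for constructing polarized pairs, and \cite[Example 7.8]{BGK} explains why that construction does not apply to $\V(\sL_2,1)$. In the semigroups of graph labelings that count $\sL_2$ blocks, parity is known to produce indecomposable elements of degree greater than one; see \cite{Buc} and \cite[Section 4.2]{BBKM}. What we add is the observation that the top summand turns this parity into a direct contradiction with ampleness.

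Later work has gone in the positive direction. Finite generation of the algebra at singular curves was proved in type A by Belkale and Gibney \cite{BG} and by Moon and Yoo \cite{MY}, and in other classical types by Wilson \cite{Wil} and by Zhang and Zhou \cite{ZZ}. Our proofs do not use these results.

\section{Notation and background}

From now on the Lie algebra is $\sL_2$, and $V_\mu$ is its irreducible representation of dimension $\mu+1$.

\subsection{Conformal blocks and their products}
For $0\le\mu\le k$, let $\cH_k(\mu)\supset V_\mu$ be the irreducible integrable $\widehat{\sL}_2$-module of level $k$ and highest weight $\mu$. Let $x=(C;p_1,\dots,p_n)$ be a stable curve with a marked point on every component, and fix local coordinates at the $p_i$. Put
\[
H_m=\bigotimes_{i=1}^n\cH_{m\ell}(m\lambda_i).
\]
The Lie algebra $\sL_2\otimes\mathcal{O}(C\setminus\{p_1,\dots,p_n\})$ acts on $H_m$ through Laurent expansions at the $p_i$. By definition, the space of \emph{blocks}
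\[
A_m=\V[m]|_x^*\ \subset\ H_m^*
\]
consists of the invariant linear forms.

For each $i$ there is a unique $\widehat{\sL}_2$-linear map
\begin{equation}\label{cartan}
\cH_{(m+m')\ell}\bigl((m+m')\lambda_i\bigr)\longrightarrow\cH_{m\ell}(m\lambda_i)\otimes\cH_{m'\ell}(m'\lambda_i)
\end{equation}
taking the highest weight vector to the tensor product of the highest weight vectors. Tensoring over $i$ and dualizing gives a product $H_m^*\otimes H_{m'}^*\to H_{m+m'}^*$. Its restriction to blocks is the multiplication on the left side of \eqref{iso}; see \cite[Section 2.2]{Man}.

Adding marked points of weight $0$ changes neither the spaces $A_m$ \cite[Proposition 2.2.3]{TUY} nor their products \cite[Section 2.2]{Man}. If some component of $C$ has no marked point, we add such a point to it before applying the definitions.

\subsection{Factorization}
Suppose that a node separates $C$ into $C_1$ and $C_2$, and let $q_1\in C_1$ and $q_2\in C_2$ be the points over the node. Write $H_m=H_m'\otimes H_m''$, where $H'_m$ collects the factors with $p_i\in C_1$. For $0\le\mu\le m\ell$, let
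\[
B'_{m,\mu}\subset\bigl(H'_m\otimes\cH_{m\ell}(\mu)\bigr)^*,\qquad
B''_{m,\mu}\subset\bigl(H''_m\otimes\cH_{m\ell}(\mu)\bigr)^*
\]
be the spaces of blocks on $C_1$ and $C_2$, with the weight $\mu$ placed at $q_1$ and at $q_2$. Fix a nonzero invariant tensor $\sum_jv_j\otimes w_j\in V_\mu\otimes V_\mu$.

\begin{theorem}[{Factorization, \cite[Proposition 2.2.6]{TUY}, \cite[Theorem 3.19]{Uen}}]\label{fact}
Sending $\alpha\otimes\beta\in B'_{m,\mu}\otimes B''_{m,\mu}$ to the linear form
\begin{equation}\label{glue}
u'\otimes u''\longmapsto\sum_j\alpha(u'\otimes v_j)\,\beta(u''\otimes w_j)
\end{equation}
on $H_m$ defines an isomorphism $\bigoplus_{\mu=0}^{m\ell}B'_{m,\mu}\otimes B''_{m,\mu}\to A_m$.
\end{theorem}

\begin{definition}
We write $A_{m,\mu}\subset A_m$ for the image of the summand indexed by $\mu$. The \textbf{top summand} is $T_m=A_{m,m\ell}$.
\end{definition}

\subsection{Ranks}\label{ranks}
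Call a triple $(a,b,c)$ of nonnegative integers \emph{admissible at level $k$} if
\[
|a-b|\le c\le a+b,\qquad a+b+c\le2k,\qquad a+b+c\ \text{ is even}.
\]
The space of level $k$ blocks on $\mathbb{P}^1$ with three weights has dimension $1$ if the triple is admissible, and is zero otherwise \cite[Section 4]{Bea}. Factorization at all the nodes of a maximally degenerate curve then gives the usual fusion rule \cite{TUY,Bea}:

\smallskip
\emph{Take any connected trivalent graph with first Betti number $g$ and $s$ legs, and label the legs $\mu_1,\dots,\mu_s$. The rank of $\V(\sL_2,\vec\mu,k)$ on $\Mbar_{g,s}$ is the number of labelings of the internal edges for which the triple at every vertex is admissible at level $k$.}

\section{Multiplication maps in case a polarized pair exists}

Proposition \ref{obstruction} is the combination of the next two lemmas. The first is standard (see \cite[Example 1.2.22]{Laz}).

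\begin{lemma}\label{ample}
For a polarized pair $(X,L)$, the multiplication map
\[
H^0(X,L^{\otimes m})\otimes H^0(X,L^{\otimes m})\to H^0(X,L^{\otimes2m})
\]
is surjective for all sufficiently large $m$.
\end{lemma}

\begin{proof}
By the K\"unneth formula, this map is the restriction of sections of $(L\boxtimes L)^{\otimes m}$ from $X\times X$ to the diagonal. Let $\mathcal{I}$ be the ideal sheaf of the diagonal. As $L\boxtimes L$ is ample, Serre vanishing gives $H^1(X\times X,\mathcal{I}\otimes(L\boxtimes L)^{\otimes m})=0$ for large $m$.
\end{proof}

\begin{lemma}\label{miss}
If $T_m=0$, then the image of $A_m\otimes A_m\to A_{2m}$ meets $T_{2m}$ only in $0$.
\end{lemma}

\begin{proof}
Let $\sL_2\subset\widehat{\sL}_2$ act on each $H_m=H'_m\otimes H''_m$ on one side of the node only: diagonally on the factors of $H'_m$, and trivially on $H''_m$. The product $H_m^*\otimes H_m^*\to H_{2m}^*$ is equivariant for this action, because each of the maps \eqref{cartan} is $\sL_2$-linear. Say that an element of $H_m^*$ has \emph{type $\mu$} if it lies in a sum of submodules isomorphic to $V_\mu$.

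In every degree, the elements of $A_{m,\mu}$ have type $\mu$. Indeed, a block $\alpha\in B'_{m,\mu}$ is invariant under the constant functions $C_1\to\sL_2$, so that $\alpha(u'\otimes\xi v)=-\alpha(\xi u'\otimes v)$ for $\xi\in\sL_2$. This says that for each $j$ the map
\[
V_\mu\to H_m^*,\qquad v\mapsto\alpha(\,\cdot\otimes v)\,\beta(\,\cdot\otimes w_j)
\]
is equivariant. The form \eqref{glue} lies in the sum of the images of these maps.

If $T_m=0$, then $A_m$ is spanned by elements of types less than $m\ell$. Since $V_\mu\otimes V_\nu$ is a sum of modules $V_\kappa$ with $\kappa\le\mu+\nu$, everything in the image of $A_m\otimes A_m$ is a sum of elements of types less than $2m\ell$. The elements of $T_{2m}$ have type $2m\ell$, and distinct isotypic components are linearly independent.
\end{proof}

\begin{proof}[Proof of Proposition \ref{obstruction}]
By \eqref{iso} and Lemma \ref{ample}, the map $A_m\otimes A_m\to A_{2m}$ is surjective for large $m$. Now apply Lemma \ref{miss}.
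\end{proof}

\section{Cases when the obstruction applies}

We can now prove Theorem \ref{main}, in its explicit form.

\begin{theorem*}
Let $\V=\V(\sL_2,1)$ on $\Mbar_2$, and let $x$ be a curve with a separating node. Then no polarized pair satisfies \eqref{iso} at $x$.
\end{theorem*}

\begin{proof}
Both sides of the node have genus one. Apply the fusion rule to the graph with one loop and one leg. It shows that $B'_{m,m}$ and $B''_{m,m}$ have dimension equal to the number of integers $a$ for which $(a,a,m)$ is admissible at level $m$. The conditions $m\le2a$ and $2a+m\le2m$ say that $2a=m$, and the sum $2a+m$ is then even. Hence $T_m\ne0$ if and only if $m$ is even. So $T_m=0$ and $T_{2m}\neq0$ for every odd $m$, and Proposition \ref{obstruction} rules out a polarized pair.
\end{proof}

\begin{remark}
Here $\V$ has rank $4$, and $A_2=A_{2,0}\oplus T_2$ has dimension $9+1$. By Lemma \ref{miss}, the map $\operatorname{Sym}^2\V^*\to\V[2]^*$ between bundles of rank $10$ degenerates along the divisor $\Delta_1$ of curves with a separating node. This agrees with \cite[Example 6.8]{BGK}, where the divisor of its determinant is found, from Chern classes, to be $\Delta_1$.
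\end{remark}

\begin{proof}[Proof of Theorem \ref{general}]
Let $m$ be odd and put $k=m\ell$. By Proposition \ref{obstruction}, it suffices to show that $T_m=0$ and $T_{2m}\ne0$.

In an admissible labeling the labels of the legs have even sum, because adding the triples at all vertices counts each internal edge twice. The weights of $B'_{m,k}$ add up to $m(\ell+\sum_{p_i\in C_1}\lambda_i)$, which is odd. Thus $T_m=0$.

The two factors $B'_{2m,2k}$ and $B''_{2m,2k}$ of $T_{2m}$ have level $2k$, and all their weights are even. We exhibit an admissible labeling for each. Suppose that the side in question has genus $h$ and $s$ weights, counting the one at the node.
\begin{itemize}
\item If $h\ge1$, take a cycle with $s+h-1$ vertices. Attach the legs to $s$ of them, and join each of the others to a new loop by an edge labeled $0$. Label the loops and the edges of the cycle by $k$.
\item If $h=0$, then two of the legs have label $2m\cdot\ell/2=k$. Take a path with $s-2$ vertices which begins and ends with these two legs, and attach one of the remaining legs at each vertex. Label the edges of the path by $k$.
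\end{itemize}
In both cases the triple at each vertex is $(k,k,2a)$ for some $0\le a\le k$, and this is admissible at level $2k$. Thus $T_{2m}\neq0$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $n$ be even, and take level $1$ and all weights equal to $1$ on $\Mbar_{2,n}$. These are the bundles of \cite[Example 4.4]{BGK}. Theorem \ref{general} applies whenever $C_1$ and $C_2$ have genus one and $C_1$ contains an even number of the marked points.
\end{example}

\begin{example}
Take $\V(\sL_2,\ell)$ on $\Mbar_g$, with $g\ge2$. Belkale and Gibney show that a polarized pair satisfying \eqref{iso} exists if $\ell$ is even, or if the curve has no separating node \cite[Theorem 1.4]{BG}. By Theorem \ref{general}, it exists in no other case.
\end{example}

\begin{example}\label{tails}
Let $\V=\V(\sL_2,(1,1,1,1,1,1),2)$ on $\Mbar_{g,6}$, for any $g\ge0$. Let $C_1=\mathbb{P}^1$ carry $p_1,p_2,p_3$, and let $C_2$ be a smooth curve of genus $g$ carrying $p_4,p_5,p_6$. Every marked point has weight $\ell/2$, and $\ell+\lambda_1+\lambda_2+\lambda_3=5$. By Theorem \ref{general}, no polarized pair satisfies \eqref{iso} at this curve. The curve lies in the locus of rational tails, so it is a counterexample to \cite[Conjecture 1.3]{BGK}.

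For $g=0$, the space $A_1=A_{1,1}$ has dimension $4$, and $A_2=A_{2,0}\oplus A_{2,2}\oplus A_{2,4}$ has dimension $1+9+1$. The line $A_{2,4}=T_2$ is the first of the summands that products fail to reach.
\end{example}

\begin{thebibliography}{BBKM13}

\bibitem[Bea96]{Bea} A.~Beauville, \emph{Conformal blocks, fusion rules and the Verlinde formula}, Israel Math. Conf. Proc. \textbf{9} (1996), 75--96.

\bibitem[BL94]{BL} A.~Beauville and Y.~Laszlo, \emph{Conformal blocks and generalized theta functions}, Comm. Math. Phys. \textbf{164} (1994), 385--419.

\bibitem[BG19]{BG} P.~Belkale and A.~Gibney, \emph{On finite generation of the section ring of the determinant of cohomology line bundle}, Trans. Amer. Math. Soc. \textbf{371} (2019), 7199--7242; arXiv:1606.08726.

\bibitem[BGK16]{BGK} P.~Belkale, A.~Gibney and A.~Kazanova, \emph{Scaling of conformal blocks and generalized theta functions over $\Mbar_{g,n}$}, Math. Z. \textbf{284} (2016), 961--987; arXiv:1412.7204.

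\bibitem[Buc12]{Buc} W.~Buczy\'nska, \emph{Phylogenetic toric varieties on graphs}, J. Algebraic Combin. \textbf{35} (2012), 421--460.

\bibitem[BBKM13]{BBKM} W.~Buczy\'nska, J.~Buczy\'nski, K.~Kubjas and M.~Micha{\l}ek, \emph{On the graph labellings arising from phylogenetics}, Cent. Eur. J. Math. \textbf{11} (2013), 1577--1592.

\bibitem[Fak12]{Fak} N.~Fakhruddin, \emph{Chern classes of conformal blocks}, Contemp. Math. \textbf{564} (2012), 145--176.

\bibitem[Fal94]{Fal} G.~Faltings, \emph{A proof for the Verlinde formula}, J. Algebraic Geom. \textbf{3} (1994), 347--374.

\bibitem[Fuj90]{Fuj} T.~Fujita, \emph{Classification theories of polarized varieties}, Cambridge University Press, 1990.

\bibitem[KNR94]{KNR} S.~Kumar, M.~S.~Narasimhan and A.~Ramanathan, \emph{Infinite Grassmannians and moduli spaces of $G$-bundles}, Math. Ann. \textbf{300} (1994), 41--75.

\bibitem[LS97]{LS} Y.~Laszlo and C.~Sorger, \emph{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm. Sup. \textbf{30} (1997), 499--525.

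\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Man18]{Man} C.~Manon, \emph{The algebra of conformal blocks}, J. Eur. Math. Soc. \textbf{20} (2018), 2685--2715; arXiv:0910.0577.

\bibitem[MY18]{MY} H.-B.~Moon and S.-B.~Yoo, \emph{Finite generation of the algebra of type A conformal blocks via birational geometry II: higher genus}, arXiv:1810.13136.

\bibitem[NR69]{NR} M.~S.~Narasimhan and S.~Ramanan, \emph{Moduli of vector bundles on a compact Riemann surface}, Ann. of Math. \textbf{89} (1969), 14--51.

\bibitem[Pau96]{Pau} C.~Pauly, \emph{Espaces de modules de fibr\'es paraboliques et blocs conformes}, Duke Math. J. \textbf{84} (1996), 217--235.

\bibitem[TUY89]{TUY} A.~Tsuchiya, K.~Ueno and Y.~Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. \textbf{19} (1989), 459--566.

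\bibitem[Uen08]{Uen} K.~Ueno, \emph{Conformal field theory with gauge symmetry}, Fields Institute Monographs \textbf{24}, American Mathematical Society, 2008.

\bibitem[Wil21]{Wil} A.~Wilson, \emph{Compactifications of moduli of $G$-bundles and conformal blocks}, arXiv:2104.07549.

\bibitem[ZZ26]{ZZ} Y.~Zhang and M.~Zhou, \emph{Moduli spaces and the algebra of conformal blocks}, arXiv:2603.17517.

\end{thebibliography}

\end{document}
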